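\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{fact}[subsubsection]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\DD}{\mathbb D}
\newcommand{\Ko}{K^\circ}
\newcommand{\Kt}{\widetilde K}
\newcommand{\Kac}{K^{\mathrm{ac}}}
\newcommand{\Mo}{M^\circ}
\newcommand{\Moo}{M^{\circ\circ}}
\newcommand{\rv}{\mathrm{rv}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Hen}{\mathrm{Hen}}
\newcommand{\la}{\langle}
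\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Fields with analytic structure, without annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cluckers and Lipshitz on
Henselian valued fields of characteristic zero with separated analytic
structure: elimination of valued field quantifiers, $b$-minimality with
centers, preservation of balls, and the Jacobian property. The term
structure of definable functions is obtained as well. All separated
Weierstrass systems and all residue characteristics are covered. The
function theory of annuli is replaced by one normalization lemma, in
which Abhyankar's inequality reduces the two kinds of variables to one.
Beyond the axioms, we use only textbook valuation theory and quantifier
elimination for pure Henselian fields.
\end{abstract}

\maketitle

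\section{Introduction}

We first recall the history of the problem. In \cite{DD}, Denef and van
den Dries used Weierstrass preparation to reduce analytic quantifier
elimination over $\mathbb Z_p$ to the semialgebraic case. In \cite{vdD}
the method was extended to Henselian fields on which a ring of power
series acts by functions. In \cite{L} algebraically closed fields were
treated by means of separated power series, which have one kind of
variable for the valuation ring and another for its maximal ideal.

Quantifier elimination alone does not describe the definable subsets of
the line, since terms may contain nested divisions. In \cite{DHM} and
\cite{CLR} terms in one variable were therefore analyzed by covering the
line with annuli, that is, discs with finitely many holes. On each
annulus a term factors as a rational function times a unit.

In \cite{CL}, Cluckers and Lipshitz unified these settings through the
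notion of a separated Weierstrass system. Their main theorem
\cite[Theorem 6.3.7]{CL} asserts that the resulting theories of Henselian
fields of characteristic zero eliminate valued field quantifiers, are
$b$-minimal with centers, preserve all balls, and have the Jacobian
property. The proof has four stages. A Strong Noetherian Property with
parameters is proved using families of Laurent rings. The analytic
structure is extended to the algebraic closure. A Mittag-Leffler
factorization is established for discs, for thin, almost thin and Laurent
annuli, and then for all annuli. Finally the algebraic cell decomposition
of \cite{CLb} is applied.

In \cite{R} quantifier elimination was refined and extended to difference
fields, and in \cite{CHR} and \cite{CHRV} these theories were shown to be
Hensel minimal. In \cite{BD} an extension theory was developed for
analytic valuation rings with one kind of variable. As far as we know,
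these later treatments all take their description of terms from the
theory of annuli.

Here we prove the full theorem without any of the four stages. Let $K$ be
a subfield closed under the analytic functions, and let $K\la a\ra$ be
the smallest such field containing $K$ and $a$. We show that every finite
tuple from the valuation ring of $K\la a\ra$ is obtained from a
\emph{single} element by successively adjoining zeros of regular series
(Proposition \ref{norm}). This is a form of Noether normalization. The
usual obstacle to normalization for separated series is that a change of
variables cannot mix the two kinds. We avoid it by normalizing only at the
given point. By Abhyankar's inequality, a transcendental contributes
either to the residue field or to the rational rank of the value group,
but not to both. If the residue extension is algebraic, all variables can
be taken in the maximal ideal. Otherwise all can be taken in the
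valuation ring.

Normalization is used three times: to obtain Gauss norms over arbitrary
parameters, to eliminate quantifiers, and to show that a nonzero term
divides a nonzero polynomial. The last fact makes terms into units on
balls, which is all that $b$-minimality requires.

Several ingredients are borrowed. The change of variables in Lemma
\ref{key} is the classical one of \cite{BGR} and \cite{DD}. Division by a
coefficient in Theorem \ref{gauss} follows the idea of \cite[Lemma
4.2.14]{CL}. The extension of embeddings one element at a time is as in
\cite{R} and \cite{BD}, and our auxiliary predicates play the role of the
symbols for units in \cite{R}. Shrinking a ball by an integer factor to
get the Jacobian property comes from \cite{CL}. The use of Hensel roots
goes back to \cite{Co}; see \cite{CLb}. The balls attached to a finite
set, and the averaging in Lemma \ref{finite}, are familiar from
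\cite{HK}, \cite{CHR} and \cite{CHRV}. What we believe to be new is Lemma
\ref{key} and its use in place of annuli. We do not reprove the
Mittag-Leffler factorization itself, nor the separate results of
\cite{CL} on real closed fields.

Section \ref{secseries} recalls the axioms and introduces parameters.
Section \ref{secnorm} proves normalization, and Section \ref{secqe}
quantifier elimination. Section \ref{secone} shows that definable
functions of one variable are analytic on large balls. The main theorems
are stated and proved in Section \ref{seccell}. No result of \cite{CL} is
used. We quote Fact \ref{algqe} and two standard facts of valuation
theory \cite[Chapters 3 and 4]{EP}:
\begin{itemize}
\item (Abhyankar) For a valued field extension $K(u)/K$, either the
residue extension is algebraic or $|K(u)^\times|/|K^\times|$ is torsion.
\item (Ostrowski) A Henselian field of residue characteristic zero has no
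proper immediate algebraic extension.
\end{itemize}

\subsection*{Notation}
The valuation ring, maximal ideal and residue field of a valued field $K$
are $\Ko$, $K^{\circ\circ}$ and $\Kt$. The valuation $|\cdot|$ is written
multiplicatively and may have any rank. The ambient field $M$ is always
nontrivially valued (see Remark \ref{trivial}), but its subfields need
not be. A \emph{ball} is a set $a+r\Moo$ with $r\neq0$.

\section{Analytic structures and parameters}\label{secseries}

\subsection{Definitions}
Fix a commutative ring $A$ with a proper ideal $I$. Every variable is
either \emph{closed} or \emph{open}. The letters $X,Y$ denote finite
lists of variables, and $U,W,Z$ single variables. We write $X=(\xi,\rho)$
to separate the closed variables $\xi$ from the open variables $\rho$.
Let $\DD_X$ be the product of one factor $\Mo$ for each closed variable
and one factor $\Moo$ for each open variable.

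\begin{defn}[Regular]\label{regular}
Let $Z$ be one of the variables $X=(\xi,\rho)$. If $Z$ is closed, let
$\mathfrak a=(\rho)$. If $Z$ is open, let $\mathfrak a$ be generated by
$Z^{d+1}$ and the other open variables. A series in $A[[X]]$ is
\emph{regular in $Z$ of degree $d$} if its image in
$(A/I)[[X]]/\mathfrak a$ is a monic polynomial of degree $d$ in $Z$ (for
closed $Z$), or is $Z^d$ (for open $Z$). The same definition applies with
$(\Ko,K^{\circ\circ})$ in place of $(A,I)$.
\end{defn}

A \emph{separated Weierstrass system} $\cA$ \cite[Definitions
4.1.2--4.1.5]{CL} is a family of rings $A[X]\subset A_X\subset A[[X]]$
with $A_X\subset A_{X,Y}$. We need the following parts of its definition.
\begin{itemize}
\item[(W1)] The image of $A_{\xi,\rho}$ in $(A/I)[[\xi,\rho]]$ lies in
$(A/I)[\xi][[\rho]]$. If $F=\sum F_\mu(Y)X^\mu$ is in $A_{X,Y}$, then all
$F_\mu$ are in $A_Y$.
\item[(W2)] If $F\in A_{X,Z}$ is regular in $Z$ of degree $d$, then each
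$G\in A_{X,Z}$ equals $QF+R$ with $Q\in A_{X,Z}$ and $R\in A_X[Z]$ of
degree less than $d$.
\item[(W3)] Let $Y=(Y_1,\dots,Y_k)$ with $k\geq0$, and let
$c_i,d_i\in A_{Y_1,\dots,Y_{i-1}}$ with $d_i\ne0$. Suppose that $I$, the
open $Y_i$ and the elements $d_iY_i-c_i$ generate a proper ideal of
$A_Y$. Then every $F=\sum F_\mu(Y)X^\mu$ in $A_{X,Y}$ is congruent, modulo
the $d_iY_i-c_i$, to a finite sum $\sum_{\mu\in J}F_\mu X^\mu H_\mu$ with
$H_\mu\in A_{X,Y}$.
\end{itemize}
Condition (W3) is part of axiom (c) of \cite[Definition 4.1.5]{CL}, for
the ring of fractions obtained by adjoining the $c_i/d_i$.

\begin{defn}[Analytic structure]
An \emph{analytic $\cA$-structure} on $M$ is a family of ring
homomorphisms from $A_X$ to the ring of functions $\DD_X\to\Mo$. They are
compatible with adding variables, send variables to coordinate functions,
and send $I$ into $\Moo$. We write $F(x)$ for the value of $F$ at $x$.
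\end{defn}

Both the system and the structure are understood to be invariant under
renaming variables within each kind. This convention is used throughout
\cite{CL}, for instance to define composition; compare axiom (A3) of
\cite{BD}. From now on $M$ carries an analytic $\cA$-structure.

\subsection{Series with parameters}

\begin{defn}[Analytic subfields]
A \emph{marked tuple} is a point $y\in\DD_Y$ together with the list $Y$.
Thus each entry is marked closed or open, and an element of $\Moo$ may
carry either mark. A subfield $K\subset M$ is \emph{analytic} if
$F(y)\in K$ whenever $F\in A_Y$ and $y$ is a marked tuple in $K$. For
such $K$, let $\cO_X(K)$ be the $\Ko$-algebra of all functions
\[
\DD_X\to\Mo,\qquad x\mapsto F(x,y),
\]
where $F\in A_{X,Y}$ and $y$ is a marked tuple in $K$. For any marked
tuple $y$ in $M$, put $K\{y\}=\{f(y):f\in\cO_Y(K)\}$. Write $K\la a\ra$
for the smallest analytic subfield containing $K$ and $a$.
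\end{defn}

Let $f=F(X,y)$ and put $f_\mu=F_\mu(y)$. Division by the powers $X_i^N$
shows that $f(x)$ differs from $\sum_{\mu_i<N}f_\mu x^\mu$ by at most
$\max|x_i|^N$. So $\sum f_\mu X^\mu\in\Ko[[X]]$ is the Taylor series of
$f$ at $0$. As the valuation of $M$ is nontrivial, it depends only on the
function $f$. We call $f$ \emph{regular} when this series is regular, and
we write $\widetilde f$ for its image in $\Kt[[X]]$ and $\bar f$ for
$\widetilde f(\xi,0)$.

\begin{lem}\label{basic}
Let $K$ be an analytic subfield and $f\in\cO_X(K)$.
\begin{itemize}
\item[(i)] $\widetilde f\in\Kt[\xi][[\rho]]$.
\item[(ii)] If $f$ is regular in $Z$ of degree $d$, then division by $f$
as in \textup{(W2)} is possible in $\cO_X(K)$.
\item[(iii)] If $\bar f=1$, then $f$ is a unit. If $\bar f=0$, then $f$
takes its values in $\Moo$.
\item[(iv)] If $f$ is regular in $Z$ of degree $d$, then $f=PE$, where
$\bar E=1$ and $P$ is a monic polynomial in $Z$ of degree $d$, regular in
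$Z$.
\item[(v)] The rings $\cO_X(K)$ are closed under substituting a function
$g$ for a variable $Z$, provided that $\bar g=0$ when $Z$ is open.
\item[(vi)] If $X=(X',Z)$ and $Z'$ has the same kind as $Z$, then
$f(X',Z)-f(X',Z')=(Z-Z')q$ for some $q\in\cO_{X,Z'}(K)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $f=F(X,y)$. Call an element of $A_Y$ \emph{negligible} if it
vanishes modulo $I$ and the open variables. By (W3) with $k=0$, such a
series is a finite sum of multiples of its own terms, so its value at $y$
lies in $\Moo$. By (W1), for fixed $\nu$ the coefficient of
$\xi^\mu\rho^\nu$ in $F$ is negligible for all but finitely many $\mu$.
This proves (i).

For (ii) it suffices to present $f$ by a regular series and apply (W2).
Let $S$ be the set of monomials $X^\mu\notin\mathfrak a$ for which
$F_\mu$ is not negligible. It is finite and contains $Z^d$. For
$X^\mu\in S$, let $y_\mu$ be the coefficient of $X^\mu$ in $f-Z^d$, and
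take a new variable $Y_\mu$, open exactly when $|y_\mu|<1$. Then
\[
Z^d+F+\sum_{X^\mu\in S}(Y_\mu-F_\mu)X^\mu
\]
presents $f$, with the additional parameters $y_\mu$. Modulo $I$,
$\mathfrak a$ and the open parameter variables it equals
$Z^d+\sum_{|y_\mu|=1}Y_\mu X^\mu$. Hence it is regular, because $f$ is.

If $\bar f=1$, then $f$ is regular of degree $0$, and we divide $1$ by
$f$. If $\bar f=0$ and $|f(x)|=1$, then $1-f/f(x)$ is a unit of
$\cO_X(M)$ that vanishes at $x$, which is absurd. This proves (iii).

For (iv), write $Z^d=qf+r$ and put $P=Z^d-r=qf$. Reduce modulo
$K^{\circ\circ}$ and the open variables other than $Z$. Comparing degrees
in $Z$ (if $Z$ is closed) or orders in $Z$ (if $Z$ is open) shows that
$\bar q=1$ and that $P$ is regular. Take $E=q^{-1}$. For (v) and (vi),
divide by $Z-g$ and by $Z-Z'$, which are regular in $Z$ of degree one.
\end{proof}

The last division also shows that a substitution with $g(0)=0$ acts on
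Taylor series as formal substitution. By (vi), the functions in
$\cO_X(K)$ are $1$-Lipschitz. In one variable they are $C^1$, with
derivative $q(Z,Z)\in\cO_Z(K)$, whose Taylor series is the formal
derivative.

\section{Normalization}\label{secnorm}

This section needs no hypothesis on the characteristic.

\subsection{Gaussian subfields}

\begin{defn}[Gaussian]
An element $g\in\cO_X(K)$ is \emph{primitive} if $\widetilde g\ne0$. A
function is \emph{Gaussian over $K$} if it equals $cg$ with $c\in K$
(possibly zero) and $g\in\cO_X(K)$ primitive. The analytic subfield $K$
is \emph{Gaussian} if, for every $X$, all elements of $\cO_X(K)$ are
Gaussian over $K$.
\end{defn}

A primitive function of one variable is a unit of $\Ko$ times a regular
function. So if $K$ is Gaussian, Lemma \ref{basic} writes each nonzero
$f\in\cO_U(K)$ as
\begin{equation}\label{prep}
f=cPE,
\end{equation}
where $0\neq c\in\Ko$, the polynomial $P\in\Ko[U]$ is monic and regular,
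and $E$ is a unit with values in $1+\Moo$.

\begin{lem}\label{prime}
The smallest analytic subfield $K_0$ of $M$ is Gaussian.
\end{lem}

\begin{proof}
Call a marked tuple $y$ a \emph{fraction tuple} if each entry has the form
\[
y_i=c_i(y_1,\dots,y_{i-1})/d_i(y_1,\dots,y_{i-1}),
\]
with $c_i,d_i$ in $\cA$ and nonzero denominator. Fraction tuples can be
concatenated. Hence the quotients $c(y)/d(y)$, for all fraction tuples
$y$, form a field, and every marked tuple in this field is part of a
fraction tuple. So this field is analytic, and it equals $K_0$.

Any $f\in\cO_X(K_0)$ is thus $F(X,y)$ for a fraction tuple $y$.
Evaluation at $y$ sends the ideal in (W3) into $\Moo$, so that ideal is
proper. Therefore $f=\sum_{\mu\in J}f_\mu X^\mu h_\mu$ with $J$ finite
and $h_\mu\in\cO_X(K_0)$. If $f\neq0$, divide by an $f_\mu$, $\mu\in J$,
of largest norm. The quotient lies in $\cO_X(K_0)$ and has a coefficient
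equal to $1$.
\end{proof}

\subsection{Towers}
In this subsection $K$ is a Gaussian subfield.

\begin{defn}[Tower]
A marked tuple $y=(y_0,\dots,y_k)$ is a \emph{tower} over $K$, with
\emph{base} $y_0$, if for each $i\geq1$ some
$P_i\in\cO_{Y_0,\dots,Y_i}(K)$, regular in $Y_i$, vanishes at
$(y_0,\dots,y_i)$.
\end{defn}

By Lemma \ref{basic}(iv) we may take $P_i$ to be a monic polynomial in
$Y_i$. Dividing by $P_k,\dots,P_1$ in turn, we get for each
$f\in\cO_{X,Y}(K)$
\begin{equation}\label{tower}
f(X,y)=\sum_{j_i<\deg P_i}y_1^{j_1}\cdots y_k^{j_k}\,g_j(X,y_0),
\qquad g_j\in\cO_{X,Y_0}(K).
\end{equation}
In particular $K\{y\}$ is a finite $K\{y_0\}$-module. We say that a
marked tuple \emph{contains} another if the entries of the second occur
in it, with their marks, in some order.

\begin{lem}\label{key}
Let $y$ be a tower, and let $z$ be a marked element algebraic over
$K\{y\}$. Then some tower with entries in $K[y,z]$ contains $(y,z)$.
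\end{lem}

\begin{proof}
Let $u=y_0$. Then $z$ is algebraic over $K\{u\}$. By (\ref{prep}), the
fields $\Frac K\{u\}$ and $K(u)$ have the same residue field and value
group. So by Abhyankar's inequality the field $L$ generated by $K\{u\}$
and $z$ falls under one of the two cases below. In each case we attach to
$w\in\{u,z\}$ an element $w_1\in K[w]$ such that $(w_1,w)$ is a tower,
and such that \emph{$u_1$ and $z_1$ carry the same mark}.

\emph{Case 1: $\widetilde L$ is algebraic over $\Kt$.} If $w$ is open,
let $w_1=w$. If $w$ is closed, choose a monic $p\in\Ko[W]$ with
$|p(w)|<1$, and let $w_1=p(w)$, marked open. The series $p(W)-W_1$ is
regular in $W$.

\emph{Case 2: $|L^\times|/|K^\times|$ is torsion.} If $w$ is closed, let
$w_1=w$. If $w$ is open, write $w^l=cw_1$ with $l\geq1$,
$c\in K^{\circ\circ}$ and $|w_1|\leq1$, and mark $w_1$ closed. (For $w=0$
take $c=w_1=0$.) The series $W^l-cW_1$ is regular in $W$.

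The ring $K\{u\}$ lies in $K\{u_1,u\}$, which is finite over $K\{u_1\}$.
Hence $z_1$ is algebraic over $K\{u_1\}$, and $g(u_1,z_1)=0$ for some
nonzero $g\in\cO_{U,Z}(K)$. Here $U$ and $Z$ are of the same kind. As $K$
is Gaussian, we may take $g$ primitive.

For large $N$, the function $g(U+Z^N,Z)$ is a unit of $\Ko$ times a
function regular in $Z$. Indeed, if the variables are closed, then
$\widetilde g$ is a nonzero polynomial, and the leading coefficient in
$Z$ of $\widetilde g(U+Z^N,Z)$ is a constant once
$N>\deg_Z\widetilde g$. If they are open, let $U^iZ^j$ be the monomial of
$\widetilde g$ with $(i,j)$ lexicographically least. Then
$\widetilde g(Z^N,Z)$ has order $Ni+j$ once $N>j$. Consequently
\[
(u_1-z_1^N,\ z_1,\ u_1,\ z,\ u,\ y_1,\dots,y_k)
\]
is a tower, where the first three entries carry the same mark.
\end{proof}

For $a\in M$ put $D_0=K(a)$. Let $D_{i+1}$ be the field generated by the
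rings $K\{y\}$, for all marked tuples $y$ in $D_i$. Then
$D_i\subset D_{i+1}$ and $K\la a\ra=\bigcup_iD_i$.

\begin{prop}[Normalization]\label{norm}
Every marked tuple in $D_i$ is contained in a tower with entries in
$D_i$.
\end{prop}

\begin{proof}
Let $z$ be such a tuple. There is a tower $y$ in $D_i$ such that all
entries of $z$ lie in $\Frac K\{y\}$. For $i=0$ take $y=(a)$ or
$y=(1/a)$. For $i>0$ a marked tuple $y$ in $D_{i-1}$ has this property,
and by induction it can be enlarged to a tower. Now add the entries of
$z$ one at a time by Lemma \ref{key}.
\end{proof}

\begin{lem}\label{divisor}
Let $y$ be a tower and $b,g\in K\{y\}$ with $g\ne0$. Then $g$ divides
$p(b)$ in $K\{y\}$, for some nonzero polynomial $p$ over $\Ko$.
\end{lem}

\begin{proof}
The domain $K\{y\}$ is finite over $K\{y_0\}$, so $g$ divides a nonzero
element of $K\{y_0\}$. By (\ref{prep}) it divides some $cP(y_0)$ with
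$c\neq0$ and $P$ regular. Division by $P$ shows that $K\{y\}/(P(y_0))$ is
a finite $\Ko$-module. Hence $P(y_0)$ divides $p_0(b)$ for some monic
$p_0$ over $\Ko$. Take $p=cp_0$.
\end{proof}

\subsection{The Gauss property for all parameters}

\begin{lem}\label{linear}
Let $L$ be an analytic subfield and $R\subset L^\circ$ a subring. Let
$V\subset\cO_X(L)$ be an $R$-module whose elements are Gaussian over $L$
and have their coefficients in $R$. Then every $L$-linear combination of
elements of $V$ is Gaussian over $L$.
\end{lem}

\begin{proof}
We show by induction on $k$ that the $L$-span of $f_1,\dots,f_k\in V$ has
a basis $e_1,\dots,e_l\in\cO_X(L)$ with linearly independent reductions.
We may assume $f_1\ne0$. Then $e_1=f_1/f_{1,\mu}$ lies in $\cO_X(L)$ for
some $\mu$. The functions $f_{1,\mu}f_j-f_{j,\mu}f_1$, for $j\geq2$, lie
in $V$ and have zero coefficient at $X^\mu$. Apply induction to them and
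adjoin $e_1$ to the resulting basis.

Now a nonzero combination $\sum c_ie_i$ becomes primitive on division by
a $c_i$ of largest norm.
\end{proof}

\begin{thm}\label{gauss}
Every analytic subfield of $M$ is Gaussian.
\end{thm}

\begin{proof}
A function involves only finitely many parameters. By Lemma \ref{prime}
it therefore suffices to prove that $L=K\la a\ra$ is Gaussian when $K$
is. By Proposition \ref{norm} and (\ref{tower}), each element of
$\cO_X(L)$ is an $L$-linear combination of functions $g(X,u)$, with
$g\in\cO_{X,U}(K)$ and one marked element $u\in L$. By Lemma \ref{linear}
with $R=K\{u\}$, it is enough to show that each $g(X,u)$ is Gaussian over
$L$.

We may assume that $g=\sum g_\mu(U)X^\mu$ is primitive. Then some $g_\mu$
is primitive, hence regular up to a unit of $\Ko$. Divide by it:
\[
g=q\,g_\mu+\sum_{j<d}U^jr_j(X),\qquad r_j\in\cO_X(K).
\]
By Lemma \ref{linear} with $R=\Ko$, we have $\sum u^jr_j=ce$ with
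$c\in L$ and $e\in\cO_X(L)$ primitive. Putting $b=g_\mu(u)$, we get
\[
g(X,u)=b\,q(X,u)+c\,e.
\]
If $|c|>|b|$, then $g(X,u)/c$ is primitive. If $|c|\leq|b|$, then either
$b=0$ and $g(X,u)=0$, or $g(X,u)/b$ lies in $\cO_X(L)$ and has
coefficient $1$ at $X^\mu$.
\end{proof}

\begin{cor}\label{taylor}
Let $K$ be an analytic subfield and $f\in K\cdot\cO_X(K)$. If the Taylor
series of $f$ is zero, then $f=0$. If its coefficients lie in $\Ko$, then
$f\in\cO_X(K)$.
\end{cor}

\begin{proof}
Write $f=cg$ with $g$ primitive. Then $|c|$ is the largest norm of a
coefficient of $f$.
\end{proof}

\section{Quantifier elimination}\label{secqe}

From now on $M$ is Henselian of characteristic zero.

\subsection{The languages}
For $n\geq1$ let $\RV_n=M^\times/(1+n\Moo)\cup\{0\}$, and let
$\rv_n\colon M\to\RV_n$ be the natural map. The $\RV_n$ are the
\emph{auxiliary} sorts, and $\RV$ denotes their union. A definable subset
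of a finite product of them is an \emph{auxiliary set}.

The language $\cL_\Hen$ of \cite[Section 6.1]{CL} consists of the ring
language on $M$, the maps $\rv_n$, and the inclusion relations on the
auxiliary sorts. Such a relation says, of two integer polynomials and an
auxiliary tuple $\zeta$, that the values of the first on the preimage of
$\zeta$ are among those of the second. In particular multiplication on
$\RV_n$ is definable from these relations. The following result goes back
to \cite{Ba}; see \cite[Section 7.2]{CLb} and, in an equivalent language,
\cite[Proposition 4.3]{F}.

\begin{fact}\label{algqe}
In Henselian valued fields of characteristic zero, every
$\cL_\Hen$-formula is equivalent to one without valued field quantifiers.
\end{fact}

Let $\cL_\cA$ be obtained from $\cL_\Hen$ by adding inversion (with
$0^{-1}=0$), a function symbol for each $F\in A_X$ (extended by zero
outside $\DD_X$), and auxiliary predicates for the sets
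\[
G_{F,n}=\{(\rv_n(x),\rv_n(F(x))):x\in\DD_X\}.
\]
Let $\cT_\cA$ be the theory of Henselian fields of characteristic zero
with analytic $\cA$-structure. In \cite{CL} the auxiliary sorts carry the
full induced language. That is an expansion of ours by definable
auxiliary relations, so all the results below hold for it too.

\begin{rem}\label{trivial}
For a trivial valuation, balls are points and axiom (b2) below is false.
Such fields must therefore be excluded from the theorem, here as in
\cite{CL}. Elimination of field quantifiers is immediate for them, since
$\rv_1$ is then a bijection.
\end{rem}

\subsection{The elimination theorem}
In a $\kappa$-saturated model, with $\kappa>|\cL_\cA|$, we call a set
\emph{small} if its cardinality is less than $\kappa$.

\begin{thm}\label{qe}
Modulo $\cT_\cA$, every $\cL_\cA$-formula is equivalent to one without
valued field quantifiers.
\end{thm}

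\begin{proof}
Let $M,M'$ be $\kappa$-saturated models. Let $\beta$ be a partial
elementary map, with small domain, between their auxiliary structures. A
ring homomorphism $\psi$ from a subring $R\subset M$ to $M'$ is
\emph{compatible} with $\beta$ if $\rv_n(\psi(x))=\beta(\rv_n(x))$ for
all $x\in R$ and all $n$. By Fact \ref{algqe}, $\psi\cup\beta$ is then
$\cL_\Hen$-elementary. By saturation we obtain:
\begin{itemize}
\item[($*$)] If $R$ is small and $\beta$ is defined on all the sets
$\rv_n(R[b])$, then $\psi$ extends compatibly to $R[b]$.
\end{itemize}

Consider the pairs $(\varphi,\beta)$ in which $\varphi\colon K\to K'$ is
an isomorphism of small analytic subfields that commutes with the
analytic functions and is compatible with $\beta$. Two tuples satisfying
the same formulas without field quantifiers generate such a pair. So it
suffices to show that these pairs form a back-and-forth system.
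Saturation lets us add auxiliary elements to the domain of $\beta$. Given
$a\in M$, we may thus assume that $\beta$ is defined on all $\rv_n(L)$,
where $L=K\la a\ra$. We must extend $\varphi$ to $L$.

For $f=F(X,c)\in\cO_X(K)$ put $f^\varphi=F(X,\varphi(c))$. Its Taylor
series is the image of that of $f$. By Corollary \ref{taylor},
$f\mapsto f^\varphi$ is a well-defined ring isomorphism. We claim that
for every marked tuple $y$ in $L$ there is a tuple $y'$ in $M'$, with the
same marks, such that
\begin{equation}\label{match}
\rv_n(f^\varphi(y'))=\beta(\rv_n(f(y)))
\quad\text{for all $f\in\cO_Y(K)$ and all $n$.}
\end{equation}
Equivalently, $f(y)\mapsto f^\varphi(y')$ is a well-defined compatible
homomorphism on $K\{y\}$. By Proposition \ref{norm} we may assume that
$y$ is a tower, and we use induction on its length.

For the base $u$, extend $\varphi$ to $K[u]$ by ($*$), and let $u'$ be
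the image of $u$. Then (\ref{match}) holds for polynomials. By
(\ref{prep}) it remains to treat a unit $E=F(U,c)$. Since $\beta$
preserves $G_{F,n}$, there is a marked tuple $(u'',c'')$ in $M'$ with
\[
\rv_n(u'',c'')=\rv_n(u',\varphi(c)),\qquad
\rv_n(F(u'',c''))=\beta(\rv_n(E(u))).
\]
As $F$ is $1$-Lipschitz, $F(u'',c'')-E^\varphi(u')$ lies in
$nM'^{\circ\circ}$. As $|E^\varphi(u')|=1$, these two elements have the
same $\rv_n$. This proves (\ref{match}) for $E$.

For the inductive step let $y=(y_0,\dots,y_k)$. By ($*$), extend the
homomorphism on $K\{y_0,\dots,y_{k-1}\}$ to a compatible $\psi$ defined
at $y_k$, and put $y'_k=\psi(y_k)$. Write $f=qP_k+r$, where $P_k$ and $r$
are polynomials in $Y_k$. Then $P_k^\varphi(y')=\psi(P_k(y))=0$, and so
\[
f^\varphi(y')=r^\varphi(y')=\psi(r(y))=\psi(f(y)).
\]
The claim follows.

Repeated entries of $y$ receive equal values, by (\ref{match}) for
$Y_i-Y_j$. Saturation therefore gives one map $L^\circ\to M'^\circ$
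satisfying (\ref{match}) for all marked tuples at once. Since
$\rv_n(x)=0$ only for $x=0$, this map is an injective ring homomorphism,
agrees with $\varphi$ on $\Ko$, and commutes with the analytic functions.
Its extension to $L$ is the required one.
\end{proof}

\section{Functions of one variable}\label{secone}

In this section $M$ is a $\kappa$-saturated model, $K$ is a small
analytic subfield, and $\Kac$ is the relative algebraic closure of $K$ in
$M$. For a finite nonempty set $C\subset\Kac$, an integer $n\geq1$ and
$a\notin C$, put
\[
B_{C,n}(a)=\{x\in M:|x-a|<|n|\min_{c\in C}|a-c|\}.
\]

\subsection{Germs}
Fix $a\in M\setminus\Kac$, and call the balls $B_{C,n}(a)$
\emph{admissible}. They form a chain. If $a+r\Moo$ is admissible, so is
$a+nr\Moo$. The words \emph{near $a$} will mean ``on some admissible
ball'', and \emph{germs} are taken in this sense.

Fix a small elementary submodel containing $K$ and $a$, and let $M_1$ be
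its field. Every admissible ball is $a+r\Moo$ with $r\in M_1$. A function
$g$ on this ball is \emph{analytic} if $g(a+r\rho)$ lies in
$M_1\cdot\cO_\rho(M_1)$, where $\rho$ is one open variable. By Lemma
\ref{basic}, restrictions to smaller admissible balls and derivatives of
analytic functions are analytic. Let $\cR$ be the ring of germs of
analytic functions.

By saturation some $a^*\notin M_1$ lies in every admissible ball. By
(\ref{prep}), the zeros of a nonzero analytic function are algebraic over
$M_1$, and so lie in $M_1$. Hence \emph{evaluation at $a^*$ embeds $\cR$
in $M$}. In particular $\cR$ is a domain.

A germ $g\in\cR$ is a unit if and only if $g(a)\neq0$ and, on some
admissible ball,
\begin{equation}\label{unit}
g(a+r\rho)=g(a)(1+\rho h(\rho)),\qquad h\in\cO_\rho(M_1).
\end{equation}
Sufficiency is Lemma \ref{basic}(iii). Conversely, write $g$ and $g^{-1}$
as constant multiples of primitive functions. The product of these
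functions is primitive and constant, so each has a unit as its constant
term. Now apply Lemma \ref{basic}(vi). Replacing $r$ by $nr$ in
(\ref{unit}) makes $h$ divisible by $n$. Thus \emph{if $g$ is a unit,
then $\rv_n(g)$ is constant near $a$}, for each $n$.

\begin{defn}[Jacobian property]\label{jacdef}
A function $g$ has the \emph{Jacobian property} on a ball $B$ if it is a
$C^1$ bijection from $B$ onto a ball, $\rv_1(g')$ is constant on $B$, and
$|g(x)-g(y)|=|g'(x)|\,|x-y|$ for all $x,y\in B$.
\end{defn}

This property passes to each ball $Z\subset B$, because $g(Z)$ is the
intersection of $g(B)$ with a ball.

\begin{lem}\label{jac}
Let $g\in\cR$, and suppose that $g'$ is a unit. On every sufficiently
small admissible ball $B=a+r\Moo$ we have
\[
g(a+r\rho)=g(a)+g'(a)\,r f(\rho),
\]
where $f\in\cO_\rho(M_1)$, $f(0)=0$ and $f(\Moo)=\Moo$. Moreover $g$ has
the Jacobian property on $B$.
\end{lem}

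\begin{proof}
Start with a ball on which $g'$ has the form (\ref{unit}), and define $f$
by the displayed equation. Its Taylor series is $\sum_{j\geq1}b_j\rho^j$,
with $b_1=1$ and $|jb_j|\leq1$. Let $p$ be the residue characteristic, or
$1$ if that is zero, so that $|p^{j-1}|\leq|j|$. Replacing $r$ by $sr$,
with $|s|\leq|p|$, replaces $b_j$ by $b_js^{j-1}\in M_1^\circ$. Then
$f\in\cO_\rho(M_1)$ by Corollary \ref{taylor}.

Write $f(\rho)-f(\rho')=(\rho-\rho')q$. As $q(0,0)=1$, the values of $q$
lie in $1+\Moo$. So $f$ is an isometry and $\rv_1(f')=1$. For $t\in\Moo$,
the function $f-t\in\cO_\rho(M)$ is regular of degree one, and so has a
zero in $\Moo$ by Lemma \ref{basic}(iv). Thus $f(\Moo)=\Moo$.
\end{proof}

\begin{lem}\label{poly}
Every nonzero $P\in K[x]$ is a unit of $\cR$.
\end{lem}

\begin{proof}
Use induction on the degree. If $P$ is not constant, then $P'$ is a unit.
The zeros of $P$ in $M$ form a finite subset of $\Kac$, so we can apply
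Lemma \ref{jac} on an admissible ball that avoids them. The image
$P(a)+P'(a)r\Moo$ of this ball omits $0$, whence $|P'(a)r|\leq|P(a)|$.
Therefore $P=P(a)+P'(a)rf$ has the form (\ref{unit}).
\end{proof}

\subsection{Terms}

\begin{prop}\label{terms}
The germs of the field terms $t(x)$ with parameters in $K$ form a
subfield $\cD$ of $\cR$.
\end{prop}

\begin{proof}
Identify $\cR$ with its image in $M$ under evaluation at $a^*$. Suppose
that each of $g_1,\dots,g_k\in\cR$ is zero or a unit. By (\ref{unit}),
the norms $|g_j|$ are constant near $a$. If $(g_j(a^*))_j\in\DD_Y$, then
(\ref{unit}) and Lemma \ref{basic}(v) show that
\begin{equation}\label{comp}
f(g_1,\dots,g_k)\in\cR\qquad\text{for every }f\in\cO_Y(K).
\end{equation}

Let $D_i$ be the fields of Proposition \ref{norm}, formed with $a^*$ in
place of $a$. We show by induction that $D_i\subset\cR$. For $D_0=K(a^*)$
this is Lemma \ref{poly}. Assume $D_i\subset\cR$, and let $b$ be one of
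$a^*$, $1/a^*$ with $|b|\leq1$. By Proposition \ref{norm}, any element of
$D_{i+1}$ is a quotient of elements of $K\{y\}$, for some tower $y$ in
$D_i$ containing $b$. By (\ref{comp}), $K\{y\}\subset\cR$. By Lemma
\ref{divisor}, each nonzero element of $K\{y\}$ divides some $p(b)$ with
$p\neq0$. Since $b$ is transcendental over $K$, the element $p(b)$ lies
in $D_0^\times\subset\cR^\times$. So the nonzero elements of $K\{y\}$ are
units of $\cR$, and $D_{i+1}\subset\cR$.

Thus $K\la a^*\ra$ is a subfield $\cD$ of $\cR$. Its nonzero elements are
units, so their norms are constant and nonzero near $a$. Together with
(\ref{comp}), this shows that each operation of the language, applied
pointwise to germs in $\cD$, gives a germ in $\cR$. That germ is in
$\cD$, since its value at $a^*$ is in $K\la a^*\ra$. By induction on
terms, the germ of $t$ is the element $t(a^*)$ of $\cD$.
\end{proof}

\begin{cor}\label{const}
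\textup{(i)} A formula with parameters in $K\cup\RV$ that holds at $a$
holds near $a$.

\textup{(ii)} Every element of $M$ definable over $K\cup\RV$ lies in
$\Kac$.
\end{cor}

\begin{proof}
By Theorem \ref{qe}, the truth of the formula at $x$ depends only on
finitely many values $\rv_n(t(x))$. These are constant near $a$ by
Proposition \ref{terms}. This proves (i). As $a\notin\Kac$ was arbitrary
and balls are infinite, (ii) follows.
\end{proof}

\subsection{Definable functions}

\begin{defn}[Hensel root]
An element $b\neq0$ is a \emph{Hensel root} over a field $D$ if there are
a nonzero polynomial $P(T)=\sum p_iT^i$ over $D$ and an integer $n\geq1$
such that $P(b)=0$ and $|np_ib^i|\leq|bP'(b)|$ for all $i$.
\end{defn}

\begin{lem}\label{hensel}
Let $D\subset E$ be an algebraic extension of subfields of $M$, with $E$
Henselian. If every Hensel root over $D$ that lies in $E$ belongs to $D$,
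then $D=E$.
\end{lem}

\begin{proof}
Replace the valuation of $E$ by its coarsening with valuation ring
$\mathbb Q\cdot E^\circ$. This is Henselian of residue characteristic
zero, and the notion of Hensel root does not change.

Let $b\in E^\circ$ lift a simple residual root of a polynomial over
$D^\circ$. Then $b$ or $b+1$ is a Hensel root, so $b\in D$. It follows
that $D$ is Henselian and that $\widetilde D=\widetilde E$. Next let
$e\in E^\times$. There are $k\geq1$ and $c\in D$ such that $e^k/c$ has
residue $1$. Then $e^k/c$ is a $k$-th power in $E$, so $T^k-c$ has a root
$b\in E$, and $|b|=|e|$. This is a Hensel root, so $|e|\in|D^\times|$.
Hence $E/D$ is immediate, and $D=E$ by Ostrowski's theorem.
\end{proof}

\begin{thm}\label{analytic}
Let $F\colon M\to M$ be definable over $K\cup\RV$. Then the germ of $F$
at $a$ lies in $\cR$, and is zero or a unit.
\end{thm}

\begin{proof}
Let $\cE$ be the set of germs in $\cR$ that are algebraic over $\cD$ and
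are germs of functions definable over $K\cup\RV$. It is a domain
algebraic over the field $\cD$, hence a field. Let $D$ be its image under
evaluation at $a$, and let $E\subset M_1$ be the relative algebraic
closure of $K\la a\ra$ in $M$. Then $K\la a\ra\subset D\subset E$, and
$E$ is Henselian. We use Lemma \ref{hensel} to show that $D=E$.

Let $b\in E$ be a Hensel root of $P(T)=\sum p_i(a)T^i$, where
$p_i\in\cE$, and let $n$ be as in the definition. By (\ref{unit}), on a
small enough admissible ball we have
$p_i(a+r\rho)=p_i(a)(1+n^2\rho h_i(\rho))$ with $h_i\in\cO_\rho(M_1)$.
For a second open variable $\lambda$, put
\[
G(\rho,\lambda)=\frac1{nbP'(b)}\sum_ip_i(a+r\rho)\,b^i(1+n\lambda)^i.
\]
Expanding, and using $P(b)=0$ and $|np_i(a)b^i|\leq|bP'(b)|$, we find
\[
G=\lambda+\lambda^2G_1+\rho G_2,\qquad
G_1,G_2\in\cO_{\rho,\lambda}(M_1).
\]
By Lemma \ref{basic}(iv), $G$ is a unit times $\lambda-\ell(\rho)$, where
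$\ell\in\cO_\rho(M_1)$ and $\ell(0)=0$. Define an analytic function by
$g(a+r\rho)=b(1+n\ell(\rho))$. For $x$ near $a$, the value $g(x)$ is the
only root of $\sum p_i(x)T^i$ whose image in $\RV_n$ is $\rv_n(b)$. So
$g\in\cE$, and $b=g(a)\in D$. Hence $D=E$.

By Corollary \ref{const}(ii) for the analytic subfield $K\la a\ra$, we
have $F(a)\in E$. Thus $F(a)=g(a)$ for some $g\in\cE$. By Corollary
\ref{const}(i), $F=g$ near $a$.
\end{proof}

\section{Cell decomposition}\label{seccell}

\subsection{$b$-minimality}
We recall the notions of \cite{CLb} and \cite[Section 6.3]{CL}. A
\emph{$b$-map} on a set $X\subset M$ is a map $f$ from $X$ to an
auxiliary set whose nonempty fibers are points or balls. A \emph{center}
for $f$ is a map $h\colon f(X)\to M$ such that, for one fixed $n$, each
fiber $f^{-1}(s)$ that is a ball has the form
$\{x:\rv_n(x-h(s))=\zeta\}$.

\begin{defn}[$b$-minimality]
The theory is \emph{$b$-minimal} if the following hold for every model
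$M$, every set $\Lambda$ of parameters from any sorts, and every
$\Lambda$-definable function $F\colon X\to M$ with $X\subset M$.
\begin{itemize}
\item[(b1)] There is a $\Lambda$-definable $b$-map on $X$.
\item[(b2)] No ball is the image of an auxiliary set under a definable
map.
\item[(b3)] There is a $\Lambda$-definable map from $X$ to an auxiliary
set such that $F$ is constant or injective on each fiber.
\end{itemize}
It has \emph{centers} if the map in (b1) can be chosen with a
$\Lambda$-definable center. It \emph{preserves all balls} if the map in
(b3) can be chosen so that $F$ sends every ball inside a fiber onto a
ball or a point. It has the \emph{Jacobian property} if, for injective
$F$, the map in (b1) can be chosen so that $F$ has the Jacobian property
on each fiber that is a ball.
\end{defn}

Let $\cL_\cA^*$ be $\cL_\cA$ together with the Henselian functions
$h_{m,n}\colon M^{m+1}\times\RV_n\to M$ of \cite[Definition 6.1.7]{CL}.
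We use three properties, all immediate from that definition. These
functions are definable without parameters. They vanish when the last
argument is $0$. If $b$ is a Hensel root of $\sum_{i\leq m}p_iT^i$, with
integer $n$, then $h_{m,n}(p_0,\dots,p_m,\rv_n(b))=b$.

We can now state the main results, which are Theorems 6.3.7 and 6.3.8 of
\cite{CL}.

\begin{thm}[$b$-minimality]\label{main}
For every separated Weierstrass system $\cA$, the theory $\cT_\cA$ has
elimination of valued field quantifiers, $b$-minimality with centers,
preservation of all balls, and the Jacobian property.
\end{thm}

\begin{thm}[Term structure]\label{termstructure}
Let $M$ be a model of $\cT_\cA$, let $X\subset M^k$, and let
$F\colon X\to M$ be $\Lambda$-definable. Then $F(x)=t(x,g(x))$ on $X$,
for an $\cL_\cA^*(\Lambda)$-term $t$ and a $\Lambda$-definable map $g$
from $X$ to an auxiliary set.
\end{thm}

Two elementary lemmas supply the centers.

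\begin{lem}\label{finite}
A finite $\Lambda$-definable set $C\subset M$ has a $\Lambda$-definable
injection into an auxiliary set.
\end{lem}

\begin{proof}
Put $N=(\#C)!$. Let $C'\subset C$ have $k\geq2$ elements and mean $m$.
Then $c\mapsto\rv_N(c-m)$ is not constant on $C'$. Otherwise the $k$
differences would lie in one coset $z(1+N\Moo)$ with $z\neq0$. Their sum
would then lie in $kz(1+\Moo)$, whereas it is zero.

Partition $C$ by this map, partition each part by the corresponding map
formed with its own mean, and so on. After $\#C$ rounds all parts are
singletons. Send each point to the list of values it received.
\end{proof}

\begin{lem}\label{center}
Let $C\subset M$ be finite, nonempty and $\Lambda$-definable, and let
$n\geq1$. There is a $\Lambda$-definable $b$-map on $M$, with a
$\Lambda$-definable center, whose fiber through $x$ is either $\{x\}$ or,
with $x\notin C$, a ball contained in $B_{C,n}(x)$.
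\end{lem}

\begin{proof}
Let $m(x)$ be the mean of the points of $C$ nearest to $x$, and put
$N=(\#C)!$. Then
\begin{equation}\label{mean}
|N|\,|x-m(x)|\leq\min_{c\in C}|x-c|.
\end{equation}
Apply Lemma \ref{finite} to the finite set $m(M)$ to get an injection
$\iota$, and define
\[
f(x)=\bigl(\iota(m(x)),\ \rv_{nN}(x-m(x))\bigr).
\]
If $x=m(x)$, which includes the case $x\in C$, the fiber through $x$ is
$\{x\}$. Otherwise the fiber lies in the ball
\[
Z=\{y:\rv_{nN}(y-m(x))=\rv_{nN}(x-m(x))\},
\]
and $Z\subset B_{C,n}(x)$ by (\ref{mean}). Each distance $|y-c|$, for
$c\in C$, is constant on $B_{C,n}(x)$. So $m$ is constant on $Z$, and the
fiber equals $Z$. The center is $\iota^{-1}$ applied to the first
component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Quantifier elimination is Theorem \ref{qe}. The remaining assertions are
first-order properties of the definable maps involved. We may therefore
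pass to a $\kappa$-saturated elementary extension in which $\Lambda$ is
small. Let $K$ be the analytic subfield generated by the field elements
of $\Lambda$. All its elements are $\Lambda$-definable.

For (b2), let $\Lambda$ contain the parameters of the given map. By
Corollary \ref{const}(ii), the image lies in the small set $\Kac$. A ball
is an infinite definable set, so it is not small.

Now let $F\colon X\to M$ be $\Lambda$-definable, and extend it by zero.
Call a ball \emph{good} if it lies in $X$ or in $M\setminus X$, and $F$
is constant or has the Jacobian property on it. This is a definable
condition, and it passes to smaller balls.

Every $a\notin\Kac$ has a good admissible ball. Indeed, membership in $X$
is constant near $a$ by Corollary \ref{const}(i). The derivative $F'$,
set equal to zero where it does not exist, is $\Lambda$-definable. By
Theorem \ref{analytic}, $F$ is analytic near $a$, and the germ of $F'$ is
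zero or a unit. In the first case $F$ is constant near $a$, by Corollary
\ref{taylor}. In the second case Lemma \ref{jac} applies.

It follows that $M$ is covered by the definable sets
\[
C\cup\{a\notin C: B_{C,n}(a)\text{ is good}\},
\]
where $C\subset\Kac$ is finite and nonempty and $n\geq1$. They form a
small directed family, so by saturation one of them is all of $M$.
Enlarging $C$, we may assume that it is the set of zeros in $M$ of a
nonzero polynomial over $K$. Then $C$ is $\Lambda$-definable.

Restrict the $b$-map of Lemma \ref{center} to $X$. Its nonempty fibers
are points or good balls. This one map gives (b1) with centers, (b3),
preservation of all balls, and the Jacobian property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{termstructure}]
Again let $M$ be $\kappa$-saturated and $\Lambda$ small. Fix $x\in X$.
Let $K$ be the analytic subfield generated by $x$ and the field elements
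of $\Lambda$. Let $E$ be the field of elements of $M$ definable over
$\Lambda$ and $x$. It is Henselian, because Hensel lifts are unique, and
it is algebraic over $K$ by Corollary \ref{const}(ii).

Let $D$ be the set of values $t(x,\zeta)$, where $t$ is an
$\cL_\cA^*(\Lambda)$-term of the field sort and $\zeta$ is an auxiliary
tuple definable over $\Lambda$ and $x$. Then $D$ is a field with
$K\subset D\subset E$. Thanks to the $h_{m,n}$, it contains every Hensel
root over $D$ that lies in $E$. By Lemma \ref{hensel}, $D=E$. So
$F(x)=t(x,g(x))$ for some term $t$ and some $\Lambda$-definable map $g$
to an auxiliary set.

By saturation, $X$ has a finite $\Lambda$-definable partition into sets
$X_j$ on each of which one pair $(t_j,g_j)$ works. Let $\varepsilon_j(x)$
be $\rv_1(1)$ on $X_j$ and $0$ elsewhere. Then
\[
F(x)=\sum_jh_{1,1}(-1,1,\varepsilon_j(x))\,t_j(x,g_j(x)).\qedhere
\]
\end{proof}

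\begin{rem}
As in \cite{CL}, Theorem \ref{main} gives cell decomposition in any
number of variables, and a dimension theory, through the general results
of \cite[Sections 3 and 4]{CLb}.
\end{rem}

\end{document}
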